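\documentclass[preprint,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Exact results on phase coexistence in the driven lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations by Dickman indicate that the phases of a phase-separated driven lattice gas cease to coexist when placed in a different kind of contact. I prove this in two regimes, and show that at low temperature no monotone exchange rule obeying detailed balance restores coexistence. Any such rule requires the ratio of the occupation odds in the two phases to be at most $e^{4\beta}$, where $\beta$ is the inverse temperature. With the rates used in the simulations, at large $\beta$ and on $L\times L$ lattices with $\beta^2\le L\le e^{c\beta}$, the stationary single-stripe state has a ratio of at least $e^{5\beta}/L^{C}$. In the limit of slow hopping across the drive, the coexistence curve and the jump of the chemical potential at the interface are obtained in closed form at all subcritical temperatures. In this limit even the critical temperature depends on the contact.
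\end{abstract}

\maketitle

\section{Introduction}

Suppose a sealed flask holds water and its vapor, and we join the two by a side channel that passes molecules one at a time. No net flow results, however the channel is built. Phases that balance across their interface also balance across any other thermal contact, which is why one chemical potential describes them both. What does the channel do if the fluid is driven?

Dickman \cite{dickman} examined this question in simulations of the Katz-Lebowitz-Spohn (KLS) lattice gas \cite{KLS}, with infinite drive and Sasa-Tasaki (ST) rates \cite{ST} for transverse hops. He measured the liquid and vapor densities in a phase-separated system, prepared two uniform systems at these densities, and let them exchange particles. The densities moved toward one another. He found the same in a gas with two sublattice temperatures, and concluded that nonequilibrium coexistence is not universal. The evidence is numerical and concerns a single exchange rule.

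Guioth and Bertin \cite{GB} later showed that the chemical potential of driven systems in slow exchange, when it exists, depends on the contact dynamics. A jump of the chemical potential across an interface appears in continuum theories of active and chemically driven fluids \cite{wittkowski,solon,meyberg}. Cho and Jacobs \cite{cho} have studied interfacial effects on coexistence in a chemically driven lattice model, by simulation and an approximate closure. For the KLS model I know of no proof of Dickman's observation, and no formula for the discrepancy. In view of Ref.~\cite{GB}, one might even suspect that the simulations simply used the wrong exchange rule. Two questions thus remain:

1. Can the failure of coexistence be proved, and how large is it?

2. Would another exchange rule remove it?

I address these questions in two regimes. One is the limit of slow transverse hopping, at any temperature. The other is the simulated model itself, at low temperature. The former limit was introduced by van Beijeren and Schulman \cite{vBS}. Krug, Lebowitz, Spohn and Zhang \cite{KLSZ} studied its deterministic equations, their kink solutions, and the dependence of the critical temperature on the rates. I claim no novelty for those equations or for locating their critical point. What I add is that for ST rates they possess an explicit first integral, which differs from the quantity equalized by particle exchange.

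Section II defines the model and derives a bound obeyed by phases that coexist under exchange. Slow transverse hopping is treated in Sec.~III and the original rates in Sec.~IV. Section V summarizes the results and their limitations.

\section{KLS model}

Each site of an $L\times M$ torus is vacant ($\sigma=0$) or occupied ($\sigma=1$), and each pair of neighboring particles has energy $-1$. The $M$ rows, labeled by $k$, lie along the drive. I write $\beta=1/T$ and $b=e^{-\beta}$. A particle hops to a vacant neighboring site in its own row at rate $p$ to the right and $1-p$ to the left, whatever its surroundings. It hops to a vacant neighboring site in an adjacent row at the ST rate
\begin{equation}
\epsilon\, b^{\,n},
\end{equation}
where $n$ is the number of its occupied neighbors before the hop.

The model of Ref.~\cite{dickman} has $p=\epsilon=1$. Small $\epsilon$ represents a high barrier between rows. Everything below holds for all $0\le p\le1$. In particular it covers $p=1/2$, a two-temperature gas with no particle current, in which hops along the rows take place at infinite temperature.

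A {\it composite} system consists of two lattices of $LM$ sites each, under global exchange. A particle with $n$ neighbors moves to any given vacant site of the other lattice at rate $w(n,n')/LM$, where $n'$ is the number of occupied neighbors of that site. I call the rule {\it thermal} if $w$ is positive, nonincreasing in $n$, nondecreasing in $n'$, and obeys detailed balance,
\[
w(n,n')=b^{\,n-n'}w(n',n).
\]
The ST, Metropolis, heat-bath and exponential rules are all thermal. As in Ref.~\cite{dickman}, two systems coexist if the net flux between them vanishes. For liquid and vapor densities $\rho_L$ and $\rho_V$, define the odds ratio
\begin{equation}
\Omega=\frac{\rho_L(1-\rho_V)}{\rho_V(1-\rho_L)} .
\end{equation}

\medskip
\noindent{\bf Result 1.} {\it If $\Omega>e^{4\beta}$, then for every thermal rule, and in every configuration with these densities, the net rate of transfer from liquid to vapor is positive.}
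\medskip

{\it Proof.} Every rate lies between $w(4,0)=b^4w(0,4)$ and $w(0,4)$. Counting particle-vacancy pairs, the net flux per site is at least
\[
w(4,0)\rho_L(1-\rho_V)-w(0,4)\rho_V(1-\rho_L)
=w(0,4)\,\rho_V(1-\rho_L)\,(b^4\Omega-1). \qquad\square
\]

The bound requires neither weak exchange nor any knowledge of the steady states. Table~\ref{tb} applies it to the published densities. Those of the composite system respect it, while those of the single system violate it at each tabulated temperature. No thermal rule could therefore have reproduced the latter. The next two sections derive this violation from the dynamics.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|} \hline
$T$ & 0.50 & 0.55 & 0.60 & 0.625 & 0.65 \\ \hline\hline
Composite system, $\epsilon=1$ & 0.51 & 0.39 & 0.28 & 0.24 & 0.19 \\ \hline
Single system, $\epsilon=1$ & 4.3 & 3.3 & 2.4 & 2.1 & 1.8 \\ \hline
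Single system, $\epsilon\to0$ & 6.2 & 4.8 & 3.8 & 3.4 & 3.0 \\ \hline
\end{tabular}
\end{center}
\caption{Values of $e^{-4\beta}\Omega$. The first two lines are computed from Table I of Ref.~\cite{dickman}, the third from Eqs.~(\ref{curve}) and (\ref{jump}). Coexistence under a thermal rule requires a value of at most unity.}
\label{tb}
\end{table}

For the ST rule, $w=b^n$, the net flux per site between uniform systems 1 and 2 is
\begin{equation}
(1-\rho_1)(1-\rho_2)(z_1-z_2),\qquad z=\frac{\langle\sigma b^{\,n}\rangle}{1-\rho}.
\label{flux}
\end{equation}
The quantity $T\ln z$ is the ST chemical potential \cite{ST,DM}, and I call $z$ the activity.

\section{Slow transverse hopping}

Let $\nu$ be the product measure with density $\rho_k$ in row $k$, and put $a_k=1-(1-b)\rho_k$, the mean of $b^\sigma$ in that row. Hopping along the rows leaves $\nu$ invariant. Averaging the transverse rates under $\nu$ gives, in the slow time $\tau=\epsilon t$,
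\begin{equation}
\frac{d\rho_k}{d\tau}=J_{k-1}-J_k,\qquad
J_k=\rho_k(1-\rho_{k+1})a_k^2a_{k-1}-\rho_{k+1}(1-\rho_k)a_{k+1}^2a_{k+2}.
\label{ode}
\end{equation}
I first check that these equations describe the lattice gas even if $L$ is sent to infinity before $\epsilon$ is sent to zero. The argument uses Yau's relative entropy method \cite{yau}, with the double averaging of Jara and Menezes \cite{JM}.

\medskip
\noindent{\bf Result 2.} {\it Let $L,M\ge8$ and $\epsilon\le1$. Let $\rho_k(\tau)$ solve Eq.~(\ref{ode}) with values in $[\delta,1-\delta]$, and let $\nu_\tau$ be the corresponding product measure. If the gas starts from $\nu_0$, its distribution at time $\tau/\epsilon$ has relative entropy
\begin{equation}
H(\tau)\le Ce^{C\tau}LM\,(\epsilon^{1/3}+L^{-1})
\label{ent}
\end{equation}
with respect to $\nu_\tau$, where $C$ depends only on $\beta$ and $\delta$.}
\medskip

{\it Proof.} Let $f$ be the density of this distribution relative to $\nu=\nu_\tau$. For a site $s$, let $f^s$ be $f$ with the occupations of $s$ and its right neighbor interchanged. Put $D_s=\int(\sqrt{f^s}-\sqrt f)^2d\nu$ and $D=\sum_sD_s$. Use $\ln y\le2(\sqrt y-1)$ for hops along the rows and $\ln y\le y-1$ for transverse hops. This gives
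\[
\frac{dH}{d\tau}\le-\frac{D}{2\epsilon}+\int Vf\,d\nu,\qquad V={\cal L}_\perp^*1-\partial_\tau\ln\nu ,
\]
where ${\cal L}_\perp^*$ is the adjoint in $L^2(\nu)$ of the transverse generator at $\epsilon=1$.

The function $V$ is a sum of bounded local terms. Expand it in products of the centered variables $\bar\sigma_s=\sigma_s-\rho_{k(s)}$. The constant term vanishes by normalization, and the linear terms vanish by Eq.~(\ref{ode}). For each row there remain boundedly many sums $\sum_x g_x\bar\sigma_x$ along that row, with bounded coefficients. Here $\bar\sigma_x$ is a rightmost factor of the product, and $g_x$ is the product of the other factors, which has mean zero.

Let $\ell=\lfloor\min(\epsilon^{-1/3},L/8)\rfloor$, and replace $\bar\sigma_x$ by $\ell^{-2}\sum_{i,j=0}^{\ell-1}\bar\sigma_{x+i+j}$. The difference is a combination of at most $2\ell$ gradients $\sigma_s-\sigma_{s+1}$, with coefficients in $[0,1]$, on bonds that do not involve $g_x$. Interchanging the two occupations gives
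\[
\Big|\int g_x(\sigma_s-\sigma_{s+1})f\,d\nu\Big|\le\frac12\int|f-f^s|\,d\nu\le\sqrt{D_s}.
\]
The total cost of the replacement is thus at most $C\ell\sum_s\sqrt{D_s}\le D/2\epsilon+C\epsilon\ell^2LM$.

After the replacement each sum equals $\sum_yX_yY_y$, where $X_y=\ell^{-1}\sum_ig_{y-i}$ and $Y_y=\ell^{-1}\sum_j\bar\sigma_{y+j}$. Both are averages of $\ell$ bounded centered variables with finite-range dependence. Hoeffding's inequality therefore gives $\int e^{\gamma\ell X_y^2}d\nu\le2$ for a fixed $\gamma>0$, and likewise for $Y_y$. Divide the variables of all rows into $O(\ell)$ classes, each consisting of variables that depend on disjoint sites. Applying $\int Gf\,d\nu\le H+\ln\int e^Gd\nu$ to each class yields
\[
\sum\int(X_y^2+Y_y^2)f\,d\nu\le C(H+LM/\ell).
\]
Hence $dH/d\tau\le CH+CLM(\epsilon\ell^2+\ell^{-1})$. Since $H(0)=0$, Eq.~(\ref{ent}) follows. $\square$

Relative entropy with respect to a product measure is superadditive over disjoint blocks. By Pinsker's inequality, the mean of any local observable therefore converges to its value under $\nu_\tau$ as $\epsilon\to0$ and $L\to\infty$, in either order. This holds row by row at fixed $M$, and uniformly in $M$ for averages over a positive fraction of the rows. In particular the activity of row $k$ becomes
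\[
z_k=\frac{\rho_k}{1-\rho_k}\,a_k^2a_{k-1}a_{k+1}.
\]
I turn now to the stationary profiles.

\medskip
\noindent{\bf Result 3.} {\it (a) In every stationary solution of Eq.~(\ref{ode}) with $0<\rho_k<1$, the product $a_kz_k$ is independent of $k$. For any two rows,
\begin{equation}
\frac{z_k}{z_l}=\frac{1-(1-b)\rho_l}{1-(1-b)\rho_k},
\label{law}
\end{equation}
so rows of different density always have different activities.

(b) For $T\ge T_c=1/[2\ln(3/2)]\simeq1.233$, all such solutions are uniform. For $T<T_c$ and $M=2m$, with $m$ even and large, there is a stationary stripe. Far from its interfaces its densities tend to
\begin{equation}
\rho_{L,V}=\frac{1-e^{-\beta/2\mp u_*}}{1-e^{-\beta}},\qquad\mbox{where}\quad
\frac{\sinh3u_*}{\sinh2u_*}=e^{\beta/2},\quad u_*>0 .
\label{curve}
\end{equation}
These phases have
\begin{equation}
z_L/z_V=e^{2u_*},\qquad\Omega=e^{10u_*}.
\label{jump}
\end{equation}

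(c) For $T<1/\ln6\simeq0.558$, this stripe is asymptotically stable under Eq.~(\ref{ode}) against all small perturbations that conserve mass.}
\medskip

{\it Proof.} (a) Put $\lambda_k=a_kz_k$ and $\kappa_k=(1-\rho_k)(1-\rho_{k+1})/(a_ka_{k+1})$. Substitution shows that
\begin{equation}
J_k=\kappa_k(\lambda_k-\lambda_{k+1}).
\label{current}
\end{equation}
In a stationary solution $J_k$ equals a constant $J$. Summing $J/\kappa_k$ around the torus gives $J=0$, so $\lambda_k$ is constant.

(b) As in the generalized Maxwell construction of Ref.~\cite{solon}, it helps to change the density variable. Write $a_k=b^{1/2}e^{-u_k}$, so that $u$ increases from $-\beta/2$ to $\beta/2$ as $\rho$ goes from 0 to 1. Then
\[
\frac{\rho}{1-\rho}=b^{-1/2}e^{\psi(u)},\qquad
\psi(u)=\ln\frac{\sinh(\beta/4+u/2)}{\sinh(\beta/4-u/2)},
\]
and
\begin{equation}
\ln(\lambda_k/b^2)=\psi(u_k)-3u_k-u_{k-1}-u_{k+1}.
\label{static}
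\end{equation}
The right side is odd in $u$, although ST rates lack particle-hole symmetry. Since
\[
\psi'(u)=\frac{\sinh(\beta/2)}{\cosh(\beta/2)-\cosh u},
\]
$\psi$ is increasing, and strictly convex for $u>0$, with $\psi'(0)=\coth(\beta/4)$. It diverges at $u=\beta/2$. Rearranging its definition shows that, for $r>1$ and $u>0$,
\begin{equation}
\psi(u)=ru\quad\Longleftrightarrow\quad e^{\beta/2}=\frac{\sinh[(r+1)u/2]}{\sinh[(r-1)u/2]} .
\label{root}
\end{equation}

For $T\ge T_c$ we have $\psi'(0)\ge5$, so $\psi(u)-5u$ is strictly increasing. Evaluating Eq.~(\ref{static}) at the largest and smallest $u_k$ gives $\psi(u_{\max})-5u_{\max}\le\psi(u_{\min})-5u_{\min}$. The profile is therefore uniform.

For $T<T_c$, let $u_*$ be the positive root of $\psi(u)=5u$, as given by Eq.~(\ref{root}). I seek a solution with $\lambda=b^2$ that is positive on rows $1,\dots,m$ and is continued by odd reflection, so that $u_0=-u_1$ and $u_{m+1}=-u_m$. It must solve $u=\psi^{-1}(Pu)$, where $(Pu)_k=3u_k+u_{k-1}+u_{k+1}$.

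The matrix $P$ has nonnegative entries, so this map preserves order. The constant $u_*$ is a supersolution. Iteration from it decreases to a solution that is symmetric about the middle of the stripe and exceeds every subsolution lying below $u_*$. The positive vector $\sin[\pi(k-\frac12)/m]$ is an eigenvector of $P$ with eigenvalue $3+2\cos(\pi/m)$. Once this eigenvalue exceeds $\psi'(0)$, a small multiple of the vector is a subsolution, and the solution is positive.

Fix one such width $m_0$. The translates of its solution, extended by zero, are subsolutions for every $m\ge m_0$. Thus $u_k\ge s_0>0$, uniformly in $k$ and $m$. By induction, $u_k\ge s_i$ for $i<k\le m-i$, where $s_{i+1}=\psi^{-1}(5s_i)$ tends to $u_*$. The plateaus therefore tend to $\pm u_*$, which is Eq.~(\ref{curve}). Equation~(\ref{jump}) follows from Eq.~(\ref{law}) and $\psi(u_*)=5u_*$.

(c) By Eq.~(\ref{root}), $\psi(s)=3s$ when $2\cosh s=e^{\beta/2}$, and at this point $\psi'(s)=e^\beta-1>5$. The row sums of $P$ are at least 3, so the constant $s$ is a subsolution. Hence $|u_k|\ge s$ and $\psi'(u_k)>5$ for all $k$. The symmetric matrix $W=(\partial\ln\lambda_k/\partial u_l)$ has diagonal entries $\psi'(u_k)-3>2$ and neighboring entries $-1$. It is thus positive definite, and its inverse has positive entries.

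By Eq.~(\ref{current}), small perturbations evolve with the matrix $-KW\Lambda$. Here $K$ is the Laplacian on the ring with weights $\lambda\kappa_k$, and $\Lambda={\rm diag}(du_k/d\rho_k)>0$. Separate the perturbations that are even and odd about the middle of the stripe. In each sector, $K$ and $W$ are tridiagonal and positive semidefinite, with nonpositive off-diagonal entries. Conjugation by ${\rm diag}[(-1)^k]$ makes these entries nonnegative.

I use three classical facts \cite{GK}. A positive semidefinite tridiagonal matrix with nonnegative entries has all minors nonnegative. This property is preserved by products. A matrix with this property has real nonnegative eigenvalues. The spectrum of $KW\Lambda$ is therefore real and nonnegative. Its kernel is spanned by the positive vector $\Lambda^{-1}W^{-1}{\bf 1}$, which does not conserve mass. Every mode that conserves mass decays. $\square$

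Since $W$ is invertible, stable stripes also exist for $\lambda$ near $b^2$. They have slightly different densities and obey the same law, Eq.~(\ref{law}).

Now consider the composite system. Uniform profiles are stationary, so Result 2 applies to them, with activity
\[
z=\frac{\rho\,a^4}{1-\rho}=b^{3/2}e^{\psi(u)-4u}.
\]
Comparison with the stripe leads to three conclusions.

First, at every $T<T_c$ the chemical potential of the liquid exceeds that of the vapor by $2Tu_*$. By Eq.~(\ref{flux}), ST exchange moves particles from liquid to vapor and narrows the density gap, as seen in the simulations.

Second, $z$ is strictly increasing in $\rho$ exactly when $\psi'(0)\ge4$, that is, when
\[
T\ge T_x=1/[2\ln(5/3)]\simeq0.979 .
\]
For $T_x\le T<T_c$, a single system has stationary stripes, yet no two uniform systems of different density coexist under ST exchange. Dickman likewise found no composite coexistence at a temperature well below that of phase separation.

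Third, $\Omega>e^{4\beta}$ is equivalent to $u_*>2\beta/5$. By Eq.~(\ref{curve}) this reads
\[
1+\frac{e^{-4u_*}}{1+e^{-2u_*}}<e^{u_*/4}.
\]
The left side decreases with $u_*$ and the right side increases. The inequality holds at $u_*=0.45$, which corresponds to $T\simeq0.891$. Thus for all $T\le0.89$, {\it no thermal rule} allows these phases to coexist. As $T\to0$, $u_*-\beta/2\to0$ and $\Omega\sim e^{5\beta}$.

\section{Original rates at low temperature}

I now set $\epsilon=1$ and $M=L$, as in the simulations. Let the particle number be $mL+R$, with $R=\lfloor L/10\rfloor$ and $6\le m\le L-6$. The rows are classified as follows.

Rows $1,\dots,m$ form the {\it stripe}, and a vacancy in the stripe is a {\it hole}. Rows 1 and $m$ are {\it surface} rows. The rest of the stripe is {\it inner}, and includes the {\it subsurface} rows 2 and $m-1$. The rows outside the stripe are numbered $j=0,\dots,d$. The two that touch it are {\it adsorption} rows, holding $A_0$ and $A_d$ particles. The others are {\it vapor} rows.

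The dynamics is irreducible, so it has a unique stationary distribution $\pi$. Let ${\cal S}$ be the event that the stripe has at most one hole and that $A_0,A_d\ge R/4$. Conditioning on ${\cal S}$ selects a single stripe, as the initial condition does in a simulation.

\medskip
\noindent{\bf Result 4.} {\it There are constants $c,C>0$ such that the following holds for all large $\beta$ and $\beta^2\le L\le e^{c\beta}$. Under $\pi(\,\cdot\,|{\cal S})$, each vapor site is occupied with probability at most $L^Ce^{-\beta}$, and each inner site is vacant with probability at most $L^Ce^{-4\beta}$.}
\medskip

The bulk densities then have $\Omega\ge e^{5\beta}/4L^{2C}$. For small enough $c$ this exceeds $e^{4\beta}$ by a factor of at least $e^{\beta/2}$. By Result 1, uniform systems with these densities cannot coexist under any thermal rule.

The exponents have a simple origin. The drive breaks up adsorbed clusters, so that evaporation costs one bond. A hole costs three bonds to create at the surface, and a net cost of one more to bury. The total is five, whereas a direct transfer never costs more than four.

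\medskip
{\it Proof.} The symbol $Q$ denotes a fixed power of $L$, which may change from one occurrence to the next. I choose $c$ so that each of the finitely many products $Qb$ below is small. A {\it jump} means a transverse hop. It is {\it fast} if the particle is isolated, in which case both directions have rate one. All other jumps are {\it slow}, and their total rate is at most $Qb$.

Let ${\cal G}$ be the set of configurations satisfying two conditions:

(G1) There is no inner hole and at most three surface holes, or there is one inner hole and at most one surface hole.

(G2) The particles outside the stripe are not all in one adsorption row.

\noindent In ${\cal G}$ no particle of the stripe is isolated, and every outside row has density at most $1/8$. Call a configuration {\it clean} if it has no surface hole and no vapor particle. Let ${\cal B}$ be the set of clean configurations in ${\cal S}$, and ${\cal K}$ the subset with no hole at all. Then ${\cal K}\subset{\cal B}\subset{\cal S}\subset{\cal G}$. In steps 1--4 the process is stopped on leaving ${\cal G}$.

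\medskip
{\it 1. Waiting times.} Hopping along the rows preserves the uniform distribution at fixed row populations. Its symmetric part is the symmetric exclusion process, whose spectral gap on a ring is of order $L^{-2}$ \cite{CLR}. There are at most $2^{L^2}$ configurations. In a time $t_0$ of order $L^4$, the row dynamics alone therefore comes within $e^{-L}$ of the uniform distribution, in total variation.

Suppose the configuration is not clean, and consider uniformly distributed rows with the same populations. If there is a vapor particle, it is isolated with probability at least $1/2$. Otherwise there is a surface hole, and by (G2) the adjacent adsorption row is not empty. An isolated particle then faces the hole with probability at least $1/2L$. In either case a jump occurs by time $t_0+1$ with probability at least $1/Q$. The mean wait for the next jump is thus at most $Q$, and that jump is slow with probability at most $Qb$.

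In a clean configuration, adsorbed particles with no lateral neighbor evaporate at rate $b$, and every other jump has rate at most $b^2$. Let $I_j$ be the mean number of such particles in row $j\in\{0,d\}$ under the uniform distribution. It satisfies $\frac34A_j\le I_j\le A_j$. Let $\theta$ be the mean wait for the next jump. To find the rate of evaporation at time $t$, condition on the state at $t-t_0$, noting that a jump intervenes with probability at most $Qb$. Integrating over $t$, the next jump is such an evaporation from row $j$ with probability
\[
b\theta\,[I_j+O(Qb)]+O(Qb).
\]
Other jumps have total probability $O(Qb^2\theta)$. Since the probabilities sum to one, $\theta\le Q/b$, and the above expression equals $I_j/(I_0+I_d)+O(Qb)$.

\medskip
{\it 2. Return to ${\cal B}$.} Let $h$ be the number of holes and $\phi_j=\sqrt{1+j/d}$. Define
\[
F=F_++F_-,\qquad F_+=4^h\prod\phi_j,\qquad F_-=4^h\prod\phi_{d-j},
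\]
where the products run over the particles outside the stripe. Only jumps change $F$, and a jump multiplies it by at most 6. I claim that from any configuration in ${\cal G}\setminus{\cal B}$, the next jump multiplies $F$ on average by at most $1-1/Q$.

A fast jump goes either way with probability $1/2$. For a vapor particle, concavity of $\phi$ makes the mean factor at most $1-1/(32d^2)$. For an adsorbed particle facing a hole it is at most $(\sqrt2+\frac14)/2<1$. Together with step 1, this proves the claim for configurations that are not clean.

A clean configuration outside ${\cal B}$ has, say, $A_0<R/4$, and hence $A_d>3A_0$. Evaporation multiplies $F_+$ by at most $1+1/(2d)$ from row 0, and by at most $1-1/(4d)$ from row $d$. The mean relative change of $F_+$ is therefore at most
\[
\frac{2I_0-I_d}{4d\,(I_0+I_d)}+Qb\le-\frac1{64d}+Qb .
\]
Here $F_-\le2^{-R/4}F_+$ is negligible, and the claim follows.

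Since $0\le\ln F\le Q$, Jensen's inequality bounds the mean number of jumps before reaching ${\cal B}$ by $Q$. With step 1 this gives:

\smallskip
(A) From any configuration in ${\cal G}$, the mean time to reach ${\cal B}$ is at most $Q/b$. Of this, at most $Q$ is spent in configurations that are not clean.
\smallskip

On ${\cal S}$, and one jump later, $F=O(2^{3R/8})$. When (G2) fails, $F\ge2^{R/2}$. As $F$ is a supermartingale until ${\cal B}$ is reached, and $L\ge\beta^2$, we obtain:

\smallskip
(B) Starting in ${\cal S}$, or one jump away from it, (G2) fails before ${\cal B}$ is reached with probability $O(2^{-R/8})\le b^{10}$.

\medskip
{\it 3. Inner holes.} Suppose a hole is in a subsurface row. By (A), with probability at least $1/2$ the configuration is clean within a time $Q$. If the hole is still in that row, then with probability $1-Qb$ no jump occurs during the following time $t_0$. At the end of this time, the adjacent adsorption row is vacant in the hole's column with probability at least $3/4$. The surface particle in that column then has $n=2$, and it enters the hole within unit time with probability at least $b^2/Q$.

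Repeating the argument, a visit to a subsurface row lasts at most $Qb^{-2}$ on average. The hole sinks further at rate $b^3$, so a visit ends in this way with probability at most $Qb$. Deeper in the stripe, the hole steps in either direction at rate $b^3$, except that a step into a subsurface row may be faster. It therefore returns to such a row in a mean time of at most $L^2b^{-3}$. Say that an inner hole is {\it born} when it leaves a surface row, and that it {\it lives} until it returns to one. We have shown:

\smallskip
(C) The mean remaining life of an inner hole is at most $Qb^{-3}$, of which at most $Qb^{-2}$ is spent in subsurface rows. The mean life of a newborn one is at most $Qb^{-2}$.

\medskip
{\it 4. Surface holes.} An {\it episode} is a maximal time interval during which there is a surface hole. By (A), its mean remaining duration is always at most $Q$. Condition (G1) can fail only during an episode, through a slow jump.

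Counting neighbors gives the following rates. With no inner hole and with 0, 1, 2 or 3 surface holes, a further hole is created at a total rate of at most $Qb^3$, $Qb^2$, $Qb$ or $Qb$, respectively. Each surface hole then sinks at rate $b^3$. When an inner hole is present, episodes begin at a rate of at most $Qb^3$, or $Qb^2$ if it is in a subsurface row. Consequently:

\smallskip
(D) In any episode, (G1) fails with probability at most $Qb$, and the mean number of inner holes born is at most $Qb^3$. If the episode begins with no inner hole, (G1) fails with probability at most $Qb^4$. The mean number of episodes that begin during the life of an inner hole is at most $Q$.
\smallskip

The bound $Qb^4$ holds because failure requires either three further creations, with probability at most $Qb^2\cdot Qb\cdot Qb$, or a sinking together with another slow jump. The last statement follows from (C).

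\medskip
{\it 5. The stationary state.} Follow a long trajectory, so that stationary probabilities are fractions of time. Call an instant {\it regular} if the trajectory has remained in ${\cal G}$ since its last visit to ${\cal K}$. Let $\omega>0$ be the fraction of regular time. The frequencies below count events at regular instants.

Episodes beginning with no inner hole have frequency at most $Qb^3\omega$. By (D), the frequency $r$ of births satisfies $r\le Qb^3(Qb^3\omega+Qr)$, so $r\le Qb^6\omega$. By (C), the fraction of time that is regular and has an inner hole is at most $Qb^4\omega$.

Departures from ${\cal B}$ have frequency at most $Qb\,\omega$. By (A), the fraction of time that is regular and has a vapor particle is at most $Qb\,\omega$. The same departures have frequency at most $Qb\,\pi({\cal B})$, so (A) also gives $\omega\le Q\pi({\cal B})\le Q\pi({\cal S})$.

By (B) and (D), regular stretches end with frequency at most
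\begin{equation}
Qb^3\omega\cdot Qb^4+Qr\cdot Qb+Qb\,\omega\cdot b^{10}\le Qb^7\omega .
\label{escape}
\end{equation}

It remains to bound the irregular time spent in ${\cal S}$. Start anywhere in ${\cal S}$, and run until the process reaches ${\cal K}$ or leaves ${\cal G}$. This takes a mean time of at most $Qb^{-3}$. Indeed, any inner hole disappears within that mean time, by (C). Then ${\cal B}$ is reached within a mean time $Q/b$, and a new inner hole is born on the way with probability at most $Qb^3$. If none is born, the configuration reached is in ${\cal K}$.

Such a run ends in ${\cal K}$ with probability at least $1/2$. By (B) and (D), the initial configuration and its hole, if any, contribute at most $Qb$ to the probability of leaving ${\cal G}$. The counting that gave Eq.~(\ref{escape}) bounds all later contributions by $Qb^7\cdot Qb^{-3}$.

Thus, after a regular stretch ends, the mean time spent in ${\cal S}$ before the next visit to ${\cal K}$ is at most $Qb^{-3}$. By Eq.~(\ref{escape}), irregular instants in ${\cal S}$ make up a fraction of at most $Qb^4\omega$. Adding the regular and irregular contributions,
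\[
\pi({\cal S},\ \mbox{a vapor particle})\le Qb\,\omega,\qquad
\pi({\cal S},\ \mbox{an inner hole})\le Qb^4\omega .
\]
Dividing by $\pi({\cal S})\ge\omega/Q$ completes the proof. $\square$

\section{Conclusions}

The contact dependence observed by Dickman can be derived from the dynamics of the KLS model. At low temperature it persists for every thermal exchange rule. Exchange allows an odds ratio of at most $e^{4\beta}$, whereas the interface produces at least $e^{5\beta}$, up to a power of the system size. No particle current is required, since the proofs include $p=1/2$.

For slow transverse hopping the discrepancy is known exactly. ST exchange equalizes $z$, while an interface equalizes $z\,[1-(1-e^{-\beta})\rho]$. Each contact thus has its own intensive parameter, and its own critical temperature.

These results have definite limits. Results 2 and 3 concern $\epsilon\to0$ at arbitrary but fixed slow time, and stability of the stripe is proved only for $T<1/\ln6$. Result 4 concerns the true stationary distribution with the original rates, but it is conditioned on a single stripe, and on lattices of the permitted size both holes and vapor particles are rare. I have not proved phase separation in the infinite system at fixed temperature and $\epsilon=1$, nor treated the gas with two sublattice temperatures.

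\begin{thebibliography}{99}

\bibitem{dickman}
R. Dickman, New J. Phys. {\bf 18}, 043034 (2016); arXiv:1602.03507.

\bibitem{KLS}
S. Katz, J.~L. Lebowitz, and H. Spohn, J. Stat. Phys. {\bf 34}, 497 (1984).

\bibitem{ST}
S. Sasa and H. Tasaki, J. Stat. Phys. {\bf 125}, 125 (2006).

\bibitem{GB}
J. Guioth and E. Bertin, Europhys. Lett. {\bf 123}, 10002 (2018); Phys. Rev. E {\bf 100}, 052125 (2019).

\bibitem{wittkowski}
R. Wittkowski, A. Tiribocchi, J. Stenhammar, R.~J. Allen, D. Marenduzzo, and M.~E. Cates, Nat. Commun. {\bf 5}, 4351 (2014).

\bibitem{solon}
A.~P. Solon, J. Stenhammar, M.~E. Cates, Y. Kafri, and J. Tailleur, Phys. Rev. E {\bf 97}, 020602(R) (2018).

\bibitem{meyberg}
E. Meyberg, J.~F. Robinson, and T. Speck, arXiv:2603.12481.

\bibitem{cho}
Y. Cho and W.~M. Jacobs, Proc. Natl. Acad. Sci. USA {\bf 122}, e2501145122 (2025).

\bibitem{vBS}
H. van Beijeren and L.~S. Schulman, Phys. Rev. Lett. {\bf 53}, 806 (1984).

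\bibitem{KLSZ}
J. Krug, J.~L. Lebowitz, H. Spohn, and M.~Q. Zhang, J. Stat. Phys. {\bf 44}, 535 (1986).

\bibitem{DM}
R. Dickman and R. Motai, Phys. Rev. E {\bf 89}, 032134 (2014).

\bibitem{yau}
H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).

\bibitem{JM}
M. Jara and O. Menezes, arXiv:1810.03418; arXiv:1810.09526.

\bibitem{GK}
F.~R. Gantmacher and M.~G. Krein, {\it Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed. (AMS Chelsea, Providence, 2002).

\bibitem{CLR}
P. Caputo, T.~M. Liggett, and T. Richthammer, J. Amer. Math. Soc. {\bf 23}, 831 (2010). On a connected graph, the symmetric exclusion process has the same spectral gap as a single random walk.

\end{thebibliography}

\end{document}
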